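\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\proof{\noindent\textbf{Proof.}~~}
\def\qed{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large On global minimizers for mass constrained problems\\ with one translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small
On a cylinder $\R\times Y$ we consider the minimizers at fixed mass of
\[
I(u)=\frac12\langle Lu,u\rangle-\int_{\R\times Y}F(y,u)\,dx\,dy,\qquad L=\Psi(-\Delta)+V(y),
\]
for a class of symbols $\Psi$ that includes the classical, fractional, pseudo-relativistic and mixed Laplacians. We prove that every minimizer is a least action solution, and we determine when, conversely, the least action solutions with the same frequency are minimizers. Neither a Nehari manifold nor a dilation invariance is needed. This extends a theorem of Jeanjean and Lu for $-\Delta$ on $\R^N$. Their Lipschitz condition for $N=1$ turns out to be superfluous for the first statement, while for the converse no H\"older condition can replace it. We also show that translation invariance cannot be weakened to periodicity. Finally, for the fractional scalar field equation with a merely continuous nonlinearity, we prove that the mountain pass level is the least action of positive solutions for every $s\in(0,1)$. The range $s\le 1/2$ had been left open.}

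\section{Introduction}

Let $\Omega=\R\times Y$ be a cylinder with points $(x,y)$, let $Q$ be the quadratic form of an operator $L$ commuting with the translations in $x$, and set
\[
I(u):=\frac12Q(u)-\int_\Omega F(y,u)\,dx\,dy,\qquad F(y,t):=\int_0^tf(y,\sigma)\,d\sigma .
\]
The model case is $Y=\R^{N-1}$ and $L=-\Delta$. Given $m>0$, we study the problem
\begin{equation}\tag{$\mathrm{Inf}_m$}\label{inf}
E_m:=\inf_{u\in S_m}I(u),
\end{equation}
where $S_m$ is the set of admissible functions with $\int_\Omega u^2=m$. A minimizer $v$, also called an energy ground state, solves
\begin{equation}\tag{$P_\mu$}\label{P}
Lu=f(y,u)-\mu u\qquad\text{in }\Omega
\end{equation}
for a Lagrange multiplier $\mu=\mu(v)\in\R$. Such solutions are the profiles of standing waves of nonlinear Schr\"odinger equations.

We make the following assumptions on the operator.
\begin{itemize}
\item[$(L1)$] $Y$ is a $\sigma$-finite measure space, possibly a single point, with $L^2(Y)$ separable. $B\ge0$ is a self-adjoint operator on $L^2(Y)$ such that $0\le\phi\le1$ implies $0\le e^{-tB}\phi\le1$ for $t>0$. We put $H:=-\partial_x^2+B$.
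\item[$(L2)$] $L=\Psi(H)+V(y)$, where $V:Y\to[0,\infty]$ is measurable and $\Psi$ is an unbounded function of the form
\[
\Psi(\lambda)=b\lambda+\int_0^\infty\frac{\lambda}{\lambda+r}\,\rho(r)\,dr,\qquad b\ge0,\quad\rho\ge0,\quad\int_0^\infty\frac{\rho(r)}{1+r}\,dr<\infty .
\]
\end{itemize}
Thus $Q(u)=\|\Psi(H)^{1/2}u\|_{L^2}^2+\int_\Omega Vu^2$, with $\infty\cdot0=0$, and the energy space is $X:=\{u\in L^2(\Omega,\R)\mid Q(u)<\infty\}$. On the nonlinearity we assume:
\begin{itemize}
\item[$(f1)$] $f$ is measurable in $y$ and continuous in $t$, and for each $R>0$ there is $C_R$ such that $|f(y,t)|\le C_R|t|$ for $|t|\le R$.
\item[$(f2)$] Either $\liminf_{\lambda\to\infty}\Psi(\lambda)/\sqrt\lambda>0$, or $f$ is locally Lipschitz in $t$, uniformly in $y$.
\end{itemize}
Condition $(f2)$ places no restriction on $f$ when $\Psi(\lambda)=\lambda^s$ with $1/2\le s\le1$. Since no growth condition is imposed, we work with bounded functions:
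\[
X_\infty:=X\cap L^\infty(\Omega),\qquad S_m:=\{u\in X_\infty\mid \|u\|^2_{L^2}=m\}.
\]
Under the usual growth conditions this changes neither the minimizers nor the solutions, see Lemma \ref{lem:bounded} and Remark \ref{rmk:bounded}.

\begin{definition}
A solution of \eqref{P} is a function $w\in X_\infty$ such that $Q(w,\varphi)=\int_\Omega(f(y,w)-\mu w)\varphi$ for all $\varphi\in X$. We set
\[
J_\mu(u):=I(u)+\frac\mu2\int_\Omega u^2,\qquad A_\mu:=\inf\{J_\mu(w)\mid w\neq0\text{ solves \eqref{P}}\},
\]
and call least action solution a nontrivial solution with $J_\mu(w)=A_\mu$. A solution has a plateau if there is $\phi\in L^2(Y)\setminus\{0\}$ such that $w(x,\cdot)=\phi$ for all $x$ in a nonempty open interval.
\end{definition}

Energy ground states have been shown to have least action in several settings. Dovetta, Serra and Tilli \cite{DST} did so on arbitrary domains for nonlinearities admitting a Nehari manifold, using that $t\mapsto J_\mu(tw)$ is maximal at $t=1$; see also \cite{FJMM} for a biharmonic equation. This excludes, for instance, the cubic-quintic nonlinearity. Jeanjean and Lu \cite[Theorem 1.6]{JL} treated general autonomous nonlinearities for $-\Delta$ on $\R^N$. They use dilations and the Pohozaev identity if $N\ge2$, and ordinary differential equations, with $f$ locally Lipschitz, if $N=1$. Recently Mederski and Zeng \cite{MZ} obtained a counterpart for the Born--Infeld operator on $\R^N$, with $f(t)/|t|$ increasing, by means of the scaling $tw(\cdot/t)$.

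These devices are not available for a general nonlinearity on a strip, on a waveguide, or under partial confinement. They also fail for $(-\Delta)^s$ on $\R$ with $1/2<s<1$, where a solution minimizes the action along its dilations. We are led to the following question.

\medskip
\noindent{\bf Problem:} Does an energy ground state have least action when there is neither a Nehari manifold nor a suitable scaling?
\medskip

Our main result says that invariance under translations in one direction is enough.

\begin{theorem}\label{thm:main}
Assume $(L1)$, $(L2)$, $(f1)$ and $(f2)$. Let $m>0$ be such that \eqref{inf} has a minimizer, and let $\Lambda_m$ be the set of the Lagrange multipliers of its minimizers.
\begin{itemize}
\item[$(i)$] Every minimizer $v$ is a least action solution of \eqref{P} for $\mu=\mu(v)$. Hence $A_\mu=E_m+\frac12\mu m$ for all $\mu\in\Lambda_m$.
\item[$(ii)$] For every $\mu\in\Lambda_m$, every least action solution of \eqref{P} is a minimizer of \eqref{inf}, provided that one of the following conditions holds:
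\begin{itemize}
\item[$(a)$] $\rho$ is not zero almost everywhere;
\item[$(b)$] $f$ is locally Lipschitz in $t$, uniformly in $y$;
\item[$(c)$] there is a second invariant direction: $Y=\R\times Y'$ and $B=-\partial_{y_1}^2+B'$ with $(Y',B')$ as in $(L1)$, and $V$, $f$ do not depend on $y_1$.
\end{itemize}
\item[$(iii)$] If $\rho=0$, the conclusion of $(ii)$ holds if and only if no least action solution with $\mu\in\Lambda_m$ has a plateau.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[$(i)$] For $L=-\Delta$ on $\R^N$ and $f=f(t)$, we recover \cite[Theorem 1.6]{JL}, using $(c)$ if $N\ge2$ and $(b)$ if $N=1$. Item $(i)$ now holds for continuous $f$ also when $N=1$.
\item[$(ii)$] One may take for $B$ the Dirichlet or Neumann Laplacian of any open set $Y\subset\R^{N-1}$, or the Laplace--Beltrami operator of $\R^k\times\mathcal M$ with $\mathcal M$ compact. The choice $V(y)=|y|^2$ gives partial confinement.
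\item[$(iii)$] For $0<s<1$, the symbols $\lambda^s$ and $(\lambda+1)^s-1$ correspond to $\rho(r)=c_sr^{s-1}$ and $\rho(r)=c_s(r-1)_+^s/r$, where $c_s=\pi^{-1}\sin\pi s$. Sums of these symbols and of $\lambda$ are allowed. Taking $V=\infty$ outside a subset of $\R^{N-1}$ imposes exterior Dirichlet conditions.
\item[$(iv)$] We do not study the existence of minimizers, for which we refer to \cite{CGT,JL} in the case of $\R^N$.
\end{itemize}
\end{remark}

The next result shows that plateaus do occur, and that a discrete group of translations is not sufficient.

\begin{theorem}\label{thm:sharp}
Let $L=-\Delta$ on $\R^N$.
\begin{itemize}
\item[$(i)$] Let $N=1$ and $\gamma\in(0,1)$. There is an odd $f\in C^{0,\gamma}_{\rm loc}(\R)$, satisfying the hypotheses of the existence result \cite[Theorem 1.1]{JL}, with the following property. For all $m\ge4/(1-\gamma)$ one has $1\in\Lambda_m$, but $(P_1)$ has least action solutions of mass different from $m$.
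\item[$(ii)$] Let $N\ge1$. There are a smooth function $a:\R^N\to[0,1]$, periodic in each variable, an odd $f_0\in C_c^\infty(\R)$ and $m>0$ such that, for the nonlinearity $a(\cdot)f_0(u)$, some minimizer of \eqref{inf} is not a least action solution.
\end{itemize}
\end{theorem}

Our method also settles a question about the unconstrained equation
\begin{equation}\label{frac}
(-\Delta)^su+\mu u=f(u),\qquad u\in H^s(\R^N).
\end{equation}
Let $C_{mp}$ be the infimum of $\max J_\mu$ over the continuous paths in $H^s(\R^N)$ joining $0$ to the set $\{J_\mu<0\}$. For $s=1$, Jeanjean and Tanaka \cite{JT} proved that $C_{mp}$ is the least action. Byeon, Kwon and Seok \cite{BKS} extended this to $s>1/2$, and to $s\le1/2$ if $f$ is locally H\"older continuous with exponent larger than $1-2s$. This regularity serves to justify the Pohozaev identity. The case of a continuous $f$ vanishing on $(-\infty,0]$, with $s\le1/2$, is stated as an open problem by Cingolani, Gallo and Tanaka \cite[Section 2]{CGT}. We solve it without proving the identity.

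\begin{theorem}\label{thm:mp}
Let $s\in(0,1)$, $N>2s$ and $\mu>0$. Let $f\in C(\R)$ satisfy $f(t)=o(t)$ at $0$ and $|f(t)|\le C(1+|t|^q)$ with $1<q\le\frac{N+2s}{N-2s}$.
\begin{itemize}
\item[$(i)$] Every nontrivial weak solution $w$ of \eqref{frac} with constant sign satisfies $J_\mu(w)\ge C_{mp}$, and $J_\mu(w)\ge E_m+\frac12\mu m$ for all $m>0$.
\item[$(ii)$] Suppose moreover that $N\ge2$, $q<\frac{N+2s}{N-2s}$, $f=0$ on $(-\infty,0]$, and $F(t_0)>\mu t_0^2/2$ for some $t_0>0$. Then $A_\mu=C_{mp}$.
\end{itemize}
\end{theorem}

When $s<1/2$ and $f$ is only continuous, we do not know whether Item $(i)$ extends to sign-changing solutions.

The main new tool replaces scaling by sliding. Write $\tau_hw(x,y):=w(x+h,y)$. We call $w$ \emph{tame} if $w(\cdot,y)$ is continuous for a.e.\ $y$ and $\sup_{0\le h\le1}|\tau_hw|\in L^2(\Omega)$. Under $(f2)$ all solutions are tame. For $t\ge0$ and $\delta>0$ define
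\begin{equation}\label{U}
U_t:=\max_{0\le h\le t}\tau_hw,\qquad U_t^\delta:=\max\big\{\tau_hw\mid h\in(\delta\mathbb Z\cap[0,t])\cup\{t\}\big\}.
\end{equation}

\begin{lemma}\label{lem:slide}
Assume $(L1)$, $(L2)$ and $(f1)$, and let $w$ be a tame solution of \eqref{P}. Then
\begin{itemize}
\item[$(i)$] $\limsup_{\delta\to0}\sup_{0\le t\le T}J_\mu(U_t^\delta)\le J_\mu(w)$ for every $T>0$;
\item[$(ii)$] $U^\delta_t\to U_t$ in $L^2(\Omega)$ as $\delta\to0$, and the map $t\mapsto U_t$ is continuous in $L^2(\Omega)$;
\item[$(iii)$] $U_t\in X_\infty$ and $J_\mu(U_t)\le J_\mu(w)$ for all $t\ge0$.
\end{itemize}
The same holds with minima in place of maxima in \eqref{U}.
\end{lemma}

Formally, $U_t$ is an increasing family of subsolutions, so the action decreases along it. This family reaches the masses larger than that of $w$. Smaller masses are reached by cutting $w$ and reflecting it, and a Hamiltonian identity controls the resulting action.

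The strategy of deforming a solution to any given mass without raising its action comes from \cite{DST,JL}. Suprema of translates are classical subsolutions \cite{Ca}, and the energies of the maximum and minimum of a function and its translates are compared, for example, in \cite{SV}. For reflection arguments see \cite{LM}. Hamiltonian identities were obtained in \cite{Gui} for local equations and in \cite{CS} for fractional ones. Ours is a version of these in which resolvents play the role of the extension of \cite{KM}. We are not aware of an earlier form of Lemma \ref{lem:slide}.

Section \ref{sec:form} collects properties of $Q$ and of the solutions. Section \ref{sec:slide} develops the two deformations. Theorems \ref{thm:main}, \ref{thm:mp} and \ref{thm:sharp} are proved in Sections \ref{sec:least}, \ref{sec:mp} and \ref{sec:ex} respectively.

\medskip
\noindent{\bf Notations.} The norm and scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, those of $L^2(Y)$ are $\|\cdot\|_Y$ and $(\cdot,\cdot)_Y$, and $\|\cdot\|_p$ is the $L^p$ norm. We write $u(x)=u(x,\cdot)$, $u'=\partial_xu$, $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$ and, omitting $y$,
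\[
g_\mu(t):=f(y,t)-\mu t,\qquad G_\mu(t):=F(y,t)-\tfrac12\mu t^2 .
\]
By a \emph{change of sign} we mean replacing $u$ by $-u$ and $f(y,t)$ by $-f(y,-t)$. Conditions $(L1)$, $(L2)$ and $(f1)$ are assumed in Sections \ref{sec:form}--\ref{sec:least}.

\section{Quadratic form and regularity}\label{sec:form}

We first express $Q$ through bounded forms. Let $p_t$ be the heat kernel of $\R$. Then
\begin{equation}\label{heat}
\langle e^{-tH}u,v\rangle=\iint_{\R^2}p_t(x-\tilde x)\,\big(e^{-tB}u(\tilde x),v(x)\big)_Y\,d\tilde x\,dx .
\end{equation}
The form of $H$ is $Q_H(z)=\int_\R h_z\,dx$, where $h_z(x):=\|z'(x)\|_Y^2+\|B^{1/2}z(x)\|_Y^2$. For $r>0$ put
\[
R_r:=r(H+r)^{-1}=\int_0^\infty re^{-rt}e^{-tH}dt,\qquad D_r(u,v):=\langle u-R_ru,v\rangle .
\]
The spectral theorem gives $rD_r(u)\uparrow Q_H(u)$ as $r\to\infty$, and
\begin{gather}
Q(u)=bQ_H(u)+\int_0^\infty D_r(u)\rho(r)\,dr+\int_\Omega Vu^2,\label{Q}\\
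D_r(u)=\min_z\big\{\|u-z\|^2+r^{-1}Q_H(z)\big\},\quad\text{with minimum at }z=R_ru.\label{D}
\end{gather}
Terms with the factor $b$ are omitted when $b=0$.

By \eqref{Q} and Fatou's lemma, $Q$ is lower semicontinuous on $L^2(\Omega)$. Hence $X$ is a Hilbert space for the norm $(Q(u)+\|u\|^2)^{1/2}$. The $\tau_h$ are isometries of $X$. They depend weakly continuously, hence strongly continuously, on $h$.

\begin{lemma}\label{lem:Q}
Let $u,v\in X$.
\begin{itemize}
\item[$(i)$] If $\beta:\R\to\R$ is Lipschitz, $\beta(0)=0$ and $\tilde\beta(t):=\int_0^t(\beta')^2$, then $Q(\beta(u))\le\|\beta'\|_\infty^2Q(u)$ and $Q(\beta(u))\le Q(u,\tilde\beta(u))$.
\item[$(ii)$] $Q(u\vee v)+Q(u\wedge v)\le Q(u)+Q(v)$.
\item[$(iii)$] If $u\ge0$ and $u^*$ is its symmetric decreasing rearrangement in $x$, then $Q(u^*)\le Q(u)$.
\item[$(iv)$] If $u\ne0$ and $\lambda>1$, then $Q(u(\cdot/\lambda,\cdot))<\lambda Q(u)$.
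\item[$(v)$] If $\eta=\eta(x)\in C_c^\infty(\R)$, then $\eta u\in X$.
\end{itemize}
\end{lemma}

\proof $(i)$ Let $u=\sum u_i1_{\Omega_i}$ and $v=\sum v_i1_{\Omega_i}$ be simple functions, with disjoint sets $\Omega_i$ of finite measure. Then
\[
D_r(u,v)=\frac12\sum_{i,j}c_{ij}(u_i-u_j)(v_i-v_j)+\sum_id_iu_iv_i ,
\]
where $c_{ij}=\langle R_r1_{\Omega_i},1_{\Omega_j}\rangle$ and $d_i=|\Omega_i|-\sum_jc_{ij}$ are nonnegative by $(L1)$ and \eqref{heat}. Since $(\beta(t)-\beta(\sigma))^2\le(t-\sigma)(\tilde\beta(t)-\tilde\beta(\sigma))$, both inequalities hold for $D_r$ on simple functions, and on $L^2(\Omega)$ by density. They pass to $Q_H$ and then to $Q$.

$(ii)$ By the parallelogram law, the left side equals $\frac12Q(u+v)+\frac12Q(|u-v|)$. Now apply $(i)$.

$(iii)$ Let $u=\sum u_j(x)1_{Y_j}(y)$ be a finite sum, with $u_j\ge0$ and disjoint sets $Y_j$. The Riesz rearrangement inequality \cite[Chapter 3]{LL} and \eqref{heat} give $\langle e^{-tH}u,u\rangle\le\langle e^{-tH}u^*,u^*\rangle$. This extends to all $u\ge0$ by density, as rearrangement is a contraction in $L^2$. Hence $D_r(u^*)\le D_r(u)$. The potential term is unchanged.

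$(iv)$ Let $\nu$ be the joint spectral measure of $(-i\partial_x,B)$ at $u$. Then
\[
\lambda^{-1}Q(u(\cdot/\lambda,\cdot))=\int\Psi(\lambda^{-2}\xi^2+\sigma)\,d\nu(\xi,\sigma)+\int_\Omega Vu^2 .
\]
The claim follows because $\Psi$ is strictly increasing and $\nu(\{\xi=0\})=0$.

$(v)$ We have $Q_H(\eta z)\le C(Q_H(z)+\|z\|^2)$. Using $\eta R_ru$ as a competitor in \eqref{D}, we get $D_r(\eta u)\le C(D_r(u)+r^{-1}\|u\|^2)$. Insert in \eqref{Q} this bound for $r\ge1$, and the bound $D_r(\eta u)\le C\|u\|^2$ for $r<1$. \qed

By $(i)$, the truncations of $u\in X$ converge weakly to $u$, so the subspace $X_\infty$ is dense in $X$. If $v$ is a minimizer of \eqref{inf}, we may differentiate $I(\sqrt m\,(v+t\varphi)/\|v+t\varphi\|)$ at $t=0$ for $\varphi\in X_\infty$. Since $f(y,v)\in L^2(\Omega)$, density shows that $v$ solves \eqref{P} for some $\mu=\mu(v)$.

The next lemma follows the argument of \cite[Theorem 1.4]{JL}.

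\begin{lemma}\label{lem:sign}
Every minimizer $v$ of \eqref{inf} has constant sign.
\end{lemma}

\proof Suppose that $v_1=v\vee0$ and $v_2=v\wedge0$ have masses $m_1,m_2>0$. Lemma \ref{lem:Q} $(iv)$ with $\lambda=m/m_j$ gives $E_m<\frac m{m_j}I(v_j)$. By Lemma \ref{lem:Q} $(ii)$, $E_m=I(v)\ge I(v_1)+I(v_2)>E_m$, which is absurd. \qed

\begin{lemma}\label{lem:reg}
Under $(f2)$, every solution $w$ of \eqref{P} satisfies $w'\in L^2(\Omega)$ and is tame.
\end{lemma}

\proof Let $\hat u$ be the unitary Fourier transform of $u$ in $x$. Since $\Psi$ is increasing,
\begin{equation}\label{lower}
Q(u)\ge\int_\R\Psi(\xi^2)\|\hat u(\xi)\|_Y^2\,d\xi .
\end{equation}
The Fourier multiplier $K_n$ with symbol $1_{[-n,n]}(\xi)\Psi(\xi^2)^{1/2}$ commutes with $H$ and $V$. Therefore
\[
\|K_n^2w\|^2\le Q(K_nw)=Q(w,K_n^2w)\le\|g_\mu(w)\|\,\|K_n^2w\| .
\]
Letting $n\to\infty$, we find $\Psi(\xi^2)\hat w\in L^2$. This gives $w'\in L^2$ in the first case of $(f2)$.

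In the second case, $d:=\tau_hw-w$ satisfies $Q(d)\le C\|d\|^2$ with $C>0$ independent of $h$. Fix $n$ with $\Psi(n^2)\ge2C$. By \eqref{lower}, the frequencies $|\xi|>n$ carry at most half of $\|d\|^2$. Thus
\[
\|d\|^2\le2\int_{-n}^n\|\hat d(\xi)\|_Y^2\,d\xi\le2n^2h^2\|w\|^2,
\]
and again $w'\in L^2$.

Finally, $w(\cdot,y)\in H^1(\R)$ for a.e.\ $y$, and $\sup_{0\le h\le1}|\tau_hw|\le|w|+\int_0^1|\tau_hw'|\,dh\in L^2(\Omega)$. \qed

We close the section by checking that the restriction to bounded functions is harmless. The argument is that of Brezis and Kato \cite{BK}.

\begin{lemma}\label{lem:bounded}
Suppose that $X$ embeds continuously in $L^p(\Omega)$ for some $p\in(2,\infty)$, and that $|f(y,t)|\le C(|t|+|t|^{p-1})$. Then every critical point $w\in X$ of $J_\mu$ is bounded.
\end{lemma}

\proof For $\theta\ge1$ let $\beta(t)=t\min\{|t|,n\}^{\theta-1}$, so that $0\le t\tilde\beta(t)\le\theta^2\beta(t)^2$. Testing with $\tilde\beta(w)$ and using Lemma \ref{lem:Q} $(i)$, we obtain
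\begin{equation}\label{moser}
\|\beta(w)\|_p^2\le C\theta^2\int_\Omega(1+|w|^{p-2})\beta(w)^2 .
\end{equation}
Take $\theta=p/2$. For $R$ large, H\"older's inequality allows us to absorb the integral over $\{|w|>R\}$ in the left side. Letting $n\to\infty$ gives $w\in L^{p^2/2}$, so $|w|^{p-2}\in L^\nu$ with $\nu>p/(p-2)$. H\"older's inequality and interpolation now turn \eqref{moser} into $\|\beta(w)\|_p\le C\theta^\kappa\|\beta(w)\|_2$, with $C$ and $\kappa$ independent of $\theta$ and $n$. Hence $\|w\|_{p\theta}\le(C\theta^\kappa)^{1/\theta}\|w\|_{2\theta}$. Iterating over $\theta=(p/2)^j$ yields $w\in L^\infty$. \qed

\begin{remark}\label{rmk:bounded}
If $I\in C^1(X)$ and the critical points of every $J_\mu$ are bounded, then by density $X$ and $X_\infty$ give the same $E_m$, the same minimizers and the same solutions. This is so in the setting of \cite{JL}. For $N\ge3$, apply Lemma \ref{lem:bounded}. For $N=2$, the Trudinger--Moser inequality gives $f(w)\in L^2$, so $w\in H^2\subset L^\infty$. For $N=1$, $H^1\subset L^\infty$.
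\end{remark}

\section{Sliding and reflection}\label{sec:slide}

We begin with the deformation that increases the mass.

\medskip
\noindent{\bf Proof of Lemma \ref{lem:slide}.} Fix $T>0$ and set
\begin{align*}
\bar w&:=\sup_{0\le h\le T}|\tau_hw|,\\
\omega_\delta&:=\sup\big\{|g_\mu(\tau_hw)-g_\mu(\tau_kw)|\ \big|\ h,k\in[0,T],\ |h-k|\le\delta\big\}.
\end{align*}
Since $w$ is tame, $\bar w\in L^2\cap L^\infty$ and $\omega_\delta\to0$ a.e.\ as $\delta\to0$. By $(f1)$ we have $\omega_\delta\le C\bar w$, so $\|\omega_\delta\|\to0$.

\smallskip
{\bf Claim.} If $0\le h<k\le T$, $k-h\le\delta$, and $u\in X_\infty$ satisfies $u\ge\tau_hw$, then
\begin{equation}\label{step}
J_\mu(u\vee\tau_kw)\le J_\mu(u)+\int_\Omega\omega_\delta\,(u\vee\tau_kw-u).
\end{equation}

Put $z=\tau_kw$ and $\varphi=u\vee z-u\ge0$, so that $u\wedge z=z-\varphi$. We use Lemma \ref{lem:Q} $(ii)$ and then the fact that $z$ is a solution:
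\begin{align*}
J_\mu(u\vee z)-J_\mu(u)&\le J_\mu(z)-J_\mu(z-\varphi)\\
&=Q(z,\varphi)-\frac12Q(\varphi)-\int_\Omega\big(G_\mu(z)-G_\mu(z-\varphi)\big)\\
&\le\int_\Omega\int_0^\varphi\big(g_\mu(z)-g_\mu(z-\sigma)\big)\,d\sigma .
\end{align*}
At a point where $\varphi>0$, and for $0\le\sigma\le\varphi$, we have $\tau_hw\le u\le z-\sigma\le\tau_kw$. By the intermediate value theorem, $z-\sigma$ is the value of $\tau_lw$ at that point for some $l\in[h,k]$. The integrand is therefore at most $\omega_\delta$, which proves the claim.

\smallskip
{\bf Conclusion.} Starting from $u=w$, apply \eqref{step} to the consecutive points of $(\delta\mathbb Z\cap[0,t])\cup\{t\}$. The error terms telescope, and for $t\le T$ we get
\[
J_\mu(U_t^\delta)\le J_\mu(w)+\int_\Omega\omega_\delta\,(U_t^\delta-w)\le J_\mu(w)+2\|\omega_\delta\|\,\|\bar w\| .
\]
This proves $(i)$. Item $(ii)$ follows from the continuity of $w(\cdot,y)$ and domination by $\bar w$. By $(f1)$, $\int G_\mu(U^\delta_t)\to\int G_\mu(U_t)$, so the lower semicontinuity of $Q$ gives $(iii)$. A change of sign gives the statement for minima. \qed

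To decrease the mass, we write the action of a solution as the integral in $x$ of a nonnegative density. For $u\in X$ and $z_r:=R_ru$ define
\begin{align*}
e_u(x)&:=b\,h_u(x)+\int_0^\infty\Big(\|u(x)-z_r(x)\|_Y^2+\frac1rh_{z_r}(x)\Big)\rho(r)\,dr+\int_YVu(x)^2dy,\\
k_u(x)&:=b\|u'(x)\|_Y^2+\int_0^\infty\frac1r\|z_r'(x)\|_Y^2\,\rho(r)\,dr .
\end{align*}
Then $0\le k_u\le e_u$, and $\int_\R e_u=Q(u)$ by \eqref{Q} and \eqref{D}. Both densities are nonnegative quadratic forms in $u$. By the Cauchy--Schwarz inequality, $u\mapsto e_u$ and $u\mapsto k_u$ are thus continuous from $X$ to $L^1(\R)$.

\begin{lemma}\label{lem:ham}
Under $(f2)$, every solution $w$ of \eqref{P} satisfies
\begin{equation}\label{ham}
\frac12e_w(x)-\int_YG_\mu(w(x))\,dy=k_w(x)\qquad\text{for a.e. }x\in\R .
\end{equation}
In particular, $J_\mu(w)=\int_\R k_w\,dx$.
\end{lemma}

\proof Let $\eta\in C_c^\infty(\R)$. We first show that
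\begin{equation}\label{lin}
Q(u,\eta u')=\int_\R\eta'\Big(k_u-\frac12e_u\Big)dx\qquad\text{if }u,u'\in X .
\end{equation}
If $z$ and $z'$ lie in the domain of $Q_H$, an integration by parts gives
\begin{equation}\label{loc}
Q_H(z,\eta z')=\int_\R\eta'\Big(\|z'\|_Y^2-\frac12h_z\Big)dx .
\end{equation}
In the same way, $\int_\Omega Vu\,\eta u'=-\frac12\int_\Omega\eta'Vu^2$. Since $u-z_r=r^{-1}Hz_r$, we also have
\begin{align*}
D_r(u,\eta u')&=\langle u-z_r,\eta(u-z_r)'\rangle+\langle u-z_r,\eta z_r'\rangle\\
&=-\frac12\int_\R\eta'\|u-z_r\|_Y^2\,dx+\frac1rQ_H(z_r,\eta z_r').
\end{align*}
Apply \eqref{loc} to $z_r$, and to $u$ if $b>0$, and add up according to \eqref{Q}. This gives \eqref{lin}.

Let the subscript $\varepsilon$ denote mollification in $x$. Then $w_\varepsilon,w_\varepsilon'\in X$, and $Q(w_\varepsilon,\varphi)=\langle(g_\mu(w))_\varepsilon,\varphi\rangle$ for $\varphi\in X$. Moreover $w_\varepsilon\to w$ in $X$, and $w'_\varepsilon\to w'$ in $L^2$ by Lemma \ref{lem:reg}. Taking $u=w_\varepsilon$ in \eqref{lin} and passing to the limit, we find
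\[
\int_\R\eta'\Big(k_w-\frac12e_w\Big)dx=\langle g_\mu(w),\eta w'\rangle=-\int_\R\eta'\int_YG_\mu(w)\,dy\,dx .
\]
So the two sides of \eqref{ham} differ by a constant. Both are integrable on $\R$, hence the constant is zero. \qed

\begin{lemma}\label{lem:reflect}
Assume $(f2)$, let $w$ solve \eqref{P}, and let $0<m<\|w\|^2$. Choose $a_1<a_2$ such that $w$ has mass $m/2$ in each of the sets $\{x<a_1\}$ and $\{x>a_2\}$. Then
\[
J_\mu(w)\ge E_m+\frac12\mu m+\int_{a_1}^{a_2}k_w\,dx .
\]
\end{lemma}

\proof Set $u_1(x)=w(a_1-|x|)$ and $u_2(x)=w(a_2+|x|)$. Using $(R_rw)(a_2+|x|)$ as a competitor in \eqref{D}, we get $Q(u_2)\le2\int_{a_2}^\infty e_w$. Thus $u_2\in S_m$, and $J_\mu(u_2)\le2\int_{a_2}^\infty k_w$ by \eqref{ham}. Likewise $u_1\in S_m$ and $J_\mu(u_1)\le2\int_{-\infty}^{a_1}k_w$. Consequently
\[
E_m+\frac12\mu m\le\frac12\big(J_\mu(u_1)+J_\mu(u_2)\big)\le J_\mu(w)-\int_{a_1}^{a_2}k_w\,dx ,
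\]
as claimed. \qed

\section{Least action characterization}\label{sec:least}

The two deformations combine into an inequality that holds whether or not $E_m$ is achieved.

\begin{lemma}\label{lem:ineq}
Under $(f2)$, for every $\mu\in\R$, every nontrivial solution $w$ of \eqref{P} and every $m>0$,
\[
J_\mu(w)\ge E_m+\frac12\mu m .
\]
\end{lemma}

\proof This is clear if $m=\|w\|^2$, and it follows from Lemma \ref{lem:reflect} if $m<\|w\|^2$. Let $m>\|w\|^2$. For a.e.\ $y$ the function $w(\cdot,y)$ is continuous and vanishes at infinity, so
\[
M(y):=\sup_{x\in\R}w(x,y)\ge0 .
\]
After a change of sign we may assume that $M\ne0$. If $M(y)>0$, the supremum is attained, and therefore
\begin{equation}\label{top}
U_t(\cdot,y)=M(y)\quad\text{on an interval of length }t .
\end{equation}
Hence $\|U_t\|^2\ge t\|M\|_Y^2\to\infty$. By Lemmas \ref{lem:reg} and \ref{lem:slide}, there is $T>0$ with $U_T\in S_m$, and
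\begin{equation}\label{UT}
E_m+\frac12\mu m\le J_\mu(U_T)\le J_\mu(w).
\end{equation}
The lemma is proved. \qed

The case of equality requires some facts on plateaus. For condition $(b)$ we use a standard Carleman argument; compare \cite{AN}.

\begin{lemma}\label{lem:plateau}
Let $\rho=0$ and suppose that a solution $w$ of \eqref{P} has a plateau. Then \eqref{P} has solutions with action $J_\mu(w)$ and arbitrarily large mass. Moreover, conditions $(b)$ and $(c)$ of Theorem \ref{thm:main} both fail.
\end{lemma}

\proof Here $b>0$, so $(f2)$ holds, and $Q$ is local in $x$. Let $\phi\neq0$ be the value of $w$ on the plateau. Cut $w$ at an interior point of the plateau and insert an interval of length $\ell$ on which the function equals $\phi$. Near each $x$, the new function coincides with a translate of $w$, so it is a solution. Its mass is $\|w\|^2+\ell\|\phi\|_Y^2$. By Lemma \ref{lem:ham}, its action is $b\|w'\|^2=J_\mu(w)$.

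Suppose that $(c)$ holds. Test the equation with $\eta(x)\psi(y)$, where $\eta$ is supported in the plateau. This shows that $\phi$ solves the analogue of \eqref{P} on the cylinder $\R\times Y'$. Its action is the left side of \eqref{ham} on the plateau, which is zero. By Lemma \ref{lem:ham} on $\R\times Y'$, this action also equals $b\|\partial_{y_1}\phi\|_Y^2$. Hence $\phi=0$, a contradiction.

Suppose that $(b)$ holds. Let $B_V$ be the self-adjoint operator associated with the closed form $\|B^{1/2}\psi\|_Y^2+b^{-1}\int_YV\psi^2$, acting in the closure $\mathfrak h\subset L^2(Y)$ of the form domain. Let $\Pi$ be the orthogonal projection onto $\mathfrak h$. Since $g_\mu(w)\in L^2$,
\[
w\in\mathcal D:=H^2(\R;\mathfrak h)\cap L^2(\R;D(B_V)),\qquad b(-w''+B_Vw)=\Pi g_\mu(w).
\]
Fix $h>0$ smaller than the length of the plateau. Then $d:=\tau_hw-w$ vanishes near some point $x_0$, and $\|d''-B_Vd\|_Y\le C\|d\|_Y$ for a.e.\ $x$.

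Let $u\in\mathcal D$ have compact support in $[1,\infty)$, let $\kappa>0$, and put $v=e^{\kappa x^2/2}u$. Then $e^{\kappa x^2/2}(u''-B_Vu)=v_1-v_2$, where
\[
v_1=v''+\kappa^2x^2v-B_Vv,\qquad v_2=\kappa(2xv'+v).
\]
The term $(B_Vv,2xv'+v)_Y$ is the derivative of $x\|B_V^{1/2}v\|_Y^2$ and integrates to zero. Integrating the other terms by parts, we get $\langle v_1,v_2\rangle=-2\kappa\|v'\|^2-2\kappa^3\|xv\|^2$. Therefore
\begin{equation}\label{carleman}
4\kappa^3\|e^{\kappa x^2/2}u\|^2\le\|e^{\kappa x^2/2}(u''-B_Vu)\|^2 .
\end{equation}
Given $R>2$, translate so that $x_0=R$. Take $u=\chi d$, where $\chi\in C_c^\infty((1,\infty))$ equals $1$ on $[2,R]$ and returns to $0$ within the interval where $d$ vanishes. The terms containing derivatives of $\chi$ are supported in $[1,2]$, so \eqref{carleman} gives
\[
(4\kappa^3-2C^2)\,\|e^{\kappa x^2/2}u\|^2\le C'e^{4\kappa}
\]
with $C'$ independent of $\kappa$. Letting $\kappa\to\infty$ shows that $d=0$ on $[2,R]$. As $R$ is arbitrary, $d$ vanishes to the left of $x_0$. By reflection it also vanishes to the right. So $w$ is periodic in $x$ and square integrable, whence $w=0$, a contradiction. \qed

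\noindent{\bf Proof of Theorem \ref{thm:main}.} A minimizer $v$ is a nontrivial solution for $\mu=\mu(v)$, and $J_\mu(v)=E_m+\frac12\mu m$. Thus Item $(i)$ follows from Lemma \ref{lem:ineq}.

Now let $\mu\in\Lambda_m$ and let $w$ be a least action solution, so that $J_\mu(w)=E_m+\frac12\mu m$. If $\|w\|^2=m$, then $w$ is a minimizer. In view of Lemma \ref{lem:plateau}, Items $(ii)$ and $(iii)$ both reduce to the following claim.

\smallskip
{\bf Claim.} If $\|w\|^2\ne m$, then $\rho=0$ and some least action solution with frequency in $\Lambda_m$ has a plateau.

\smallskip
\emph{Case 1: $\|w\|^2>m$.} By Lemma \ref{lem:reflect}, $k_w=0$ a.e.\ on $(a_1,a_2)$. The mass of $w$ in the slab $\Sigma=(a_1,a_2)\times Y$ is $\|w\|^2-m>0$. If $\rho=0$, this means that $w$ has a plateau.

If $\rho\ne0$, then $R_rw'=0$ in $\Sigma$ for all $r$ in a set of positive measure. Let $\varphi\in L^2(\Omega)$ vanish outside $\Sigma$. The function
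\[
r\mapsto\int_0^\infty e^{-rt}\langle e^{-tH}w',\varphi\rangle\,dt
\]
is analytic on $(0,\infty)$, so it vanishes identically. By uniqueness of the Laplace transform, $e^{-H}w'=0$ in $\Sigma$. For $\psi\in L^2(Y)$, the function $x\mapsto((e^{-H}w')(x),\psi)_Y$ is the convolution of a Gaussian with an $L^2$ function, so it is analytic. Hence $e^{-H}w'=0$ in $\Omega$. Since $e^{-H}$ is injective, $w'=0$ and so $w=0$, a contradiction.

\smallskip
\emph{Case 2: $\|w\|^2<m$.} Take $M\neq 0$ and $T$ as in the proof of Lemma \ref{lem:ineq}. By \eqref{UT}, $U_T$ is a minimizer. By Lemma \ref{lem:sign} and \eqref{top}, $0\le U_T\le M$. By Lemma \ref{lem:Q} $(iii)$, $u:=U_T^*$ is also a minimizer, and \eqref{top} gives
\[
u(x)=M\qquad\text{for }|x|<T/2 .
\]
By Item $(i)$, $u$ is a least action solution with frequency $\mu(u)\in\Lambda_m$, and it has a plateau. It remains to show that $\rho=0$.

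Let $h=T/4$ and $\zeta=\tau_{-h}u-\tau_hu$. Let $\varphi=\eta u=\eta(x)M(y)$, where $\eta\in C_c^\infty((0,h))$, $\eta\ge0$ and $\eta\ne0$. The functions $\tau_{\pm h}u$ solve the same equation and coincide for $|x|<h$, so $Q(\zeta,\varphi)=0$. In \eqref{Q}, all the terms of $Q(\zeta,\varphi)$ that are local in $x$ vanish. We are left with
\begin{equation}\label{zero}
\int_0^\infty\langle R_r\zeta,\varphi\rangle\rho(r)\,dr=0 .
\end{equation}
Fix $t>0$ and set $n(x):=(u(x),e^{-tB}M)_Y$. This function is even, square integrable, nonincreasing in $|x|$, and positive near $0$. Hence $n(\cdot-h)-n(\cdot+h)$ is odd, nonnegative on $(0,\infty)$, and not zero a.e. By \eqref{heat},
\[
\langle e^{-tH}\zeta,\varphi\rangle=\int_0^\infty\!\!\int_0^\infty\big(p_t(x-\tilde x)-p_t(x+\tilde x)\big)\,\eta(x)\,\big(n(\tilde x-h)-n(\tilde x+h)\big)\,d\tilde x\,dx>0 .
\]
So $\langle R_r\zeta,\varphi\rangle>0$ for every $r>0$, and \eqref{zero} forces $\rho=0$. \qed

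\section{Mountain pass characterization}\label{sec:mp}

Here $Y=\R^{N-1}$, $L=(-\Delta)^s$ and $X=H^s(\R^N)$. Condition $(f2)$ is not assumed, so we rely on sliding alone.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:mp}.} $(i)$ After a change of sign, $w\ge0$. By Lemma \ref{lem:bounded}, $w$ is bounded.

We first show that $w$ is tame. We have $w=K*f(w)$, where $K\ge0$ is the kernel of $((-\Delta)^s+\mu)^{-1}$ and $\|K\|_1=1/\mu$. Thus $w$ is uniformly continuous and tends to $0$ at infinity. Let $\chi_R$ be the indicator function of the ball of radius $R$ centered at $0$. For suitable $C$ and $R$ we have $|f(w)|\le\frac\mu2w+C\chi_R$, so
\[
w\le\frac\mu2K*w+CK*\chi_R .
\]
As $\|\frac\mu2K\|_1=\frac12$, iteration gives $w\le\tilde K*\chi_R$ with $0\le\tilde K\in L^1$. Hence $\sup_{0\le h\le1}\tau_hw\le\tilde K*\chi_{R+1}\in L^2$.

Let $W_t$ and $W_t^\delta$ be defined by \eqref{U} with minima. They lie between $0$ and $w\wedge\tau_tw$, which tends to $0$ in $L^2\cap L^\infty$ as $t\to\infty$. Also $\|U_t\|\to\infty$, by \eqref{top}. So every $S_m$ contains some $W_t$ or $U_t$, and Lemma \ref{lem:slide} gives $J_\mu(w)\ge E_m+\frac12\mu m$.

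To compare $J_\mu(w)$ with $C_{mp}$, put
\[
P(u):=\frac{N-2s}{2N}Q(u)-\int_{\R^N}G_\mu(u)=J_\mu(u)-\frac sNQ(u).
\]
If $J_\mu(u)\le J_\mu(w)+1$ and $P(u)>0$, then $Q(u)\le\frac Ns(J_\mu(w)+1)$. Since $F(t)\le\frac\mu4t^2+C|t|^{2N/(N-2s)}$, the Sobolev inequality gives $\frac\mu4\|u\|^2\le J_\mu(u)+CQ(u)^{N/(N-2s)}$. Thus there is $m_0$ such that
\begin{equation}\label{Pneg}
J_\mu(u)\le J_\mu(w)+1\ \text{ and }\ \|u\|^2>m_0\quad\Longrightarrow\quad P(u)\le0 .
\end{equation}
Fix $T$ so large that $\|U_T\|^2>m_0$ and $g_\mu\le0$ on $[0,\|w\wedge\tau_Tw\|_\infty]$. Let $\varepsilon\in(0,1)$. By Lemma \ref{lem:slide}, there is $\delta>0$ such that $\|U_T^\delta\|^2>m_0$ and
\[
J_\mu(W_t^\delta)\le J_\mu(w)+\varepsilon,\qquad J_\mu(U_t^\delta)\le J_\mu(w)+\varepsilon\qquad\text{for }0\le t\le T .
\]

The map $u\mapsto|u|$ is continuous on $H^s$, by dominated convergence in the Gagliardo seminorm. Since $U_t^\delta=U_{j\delta}^\delta\vee\tau_tw$ for $j\delta\le t\le(j+1)\delta$, the path $t\mapsto U_t^\delta$ is continuous in $H^s$. The same is true of $t\mapsto W_t^\delta$. Together they join $W_T^\delta$ to $u:=U_T^\delta$ through $w$.

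We extend this path at both ends. By the choice of $T$, the function $\theta\mapsto J_\mu(\theta W_T^\delta)$ is nondecreasing on $[0,1]$. By \eqref{Pneg}, $P(u)\le0$, so
\[
J_\mu(u(\cdot/\lambda))=\frac12\lambda^{N-2s}Q(u)-\lambda^N\int_{\R^N}G_\mu(u)
\]
is nonincreasing for $\lambda\ge1$ and tends to $-\infty$. We have joined $0$ to $\{J_\mu<0\}$ by a continuous path on which $J_\mu\le J_\mu(w)+\varepsilon$. Hence $C_{mp}\le J_\mu(w)$.

$(ii)$ Testing with $w\wedge0$ shows that every weak solution is nonnegative, so $A_\mu\ge C_{mp}$ by $(i)$. Under the present assumptions, \eqref{frac} has a nontrivial weak solution with action $C_{mp}$. This is \cite[Theorem 1.2]{BKS}, also recalled in \cite[Section 2]{CGT}. Therefore $A_\mu=C_{mp}$. \qed

\section{Counterexamples}\label{sec:ex}

\noindent{\bf Proof of Theorem \ref{thm:sharp}.} $(i)$ Let $\theta=(1+\gamma)/2$ and
\[
F(t):=\frac12t^2\big(1-|1-t^2|^{2\theta}\big).
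\]
Then $f=F'$ is odd and belongs to $C^{0,\gamma}_{\rm loc}$. Moreover $f(t)=O(t^3)$ at $0$, $f(t)t<0$ for large $|t|$, and $F(1)>0$, so the hypotheses of \cite[Theorem 1.1]{JL} hold. We have
\[
J_1(u)=\frac12\int_\R\big(|u'|^2+u^2|1-u^2|^{2\theta}\big)\,dx .
\]
Since $\theta<1$, we can define $\psi:[0,\infty)\to(0,1]$ by $x=\int_{\psi(x)}^1t^{-1}(1-t^2)^{-\theta}dt$. Then $\psi(0)=1$ and $\psi'=-\psi(1-\psi^2)^\theta$. As $g_1(1)=0$, for each $\ell\ge0$ the function $w_\ell(x):=\psi((|x|-\ell/2)_+)$ solves $(P_1)$. The substitution $\sigma=1-\psi^2$ gives
\[
\|w_\ell\|^2=\ell+\int_0^1\sigma^{-\theta}d\sigma=\ell+\frac1{1-\theta},\qquad J_1(w_\ell)=\int_0^1\sigma^\theta d\sigma=\frac1{1+\theta}.
\]

Let $u\in S_m$, $\alpha=\min\{\|u\|_\infty,1\}$ and $\delta=(1-\alpha^2)^{2\theta}$. Then $|1-u^2|^{2\theta}\ge\delta$ on $\R$, and $|u|$ crosses the interval $(0,\alpha)$ at least twice. Therefore
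\begin{align*}
J_1(u)-\frac{\delta m}2&\ge\int_\R|u'|\,|u|\big(|1-u^2|^{2\theta}-\delta\big)^{1/2}dx\ge2\int_0^\alpha t\big((1-t^2)^{2\theta}-\delta\big)^{1/2}dt\\
&=\int_0^1(\sigma^{2\theta}-\delta)_+^{1/2}\,d\sigma\ge\int_0^1(\sigma^\theta-\delta\sigma^{-\theta})\,d\sigma=\frac1{1+\theta}-\frac\delta{1-\theta}.
\end{align*}
If $m\ge2/(1-\theta)=4/(1-\gamma)$, it follows that $J_1\ge1/(1+\theta)$ on $S_m$. So the function $w_\ell$ of mass $m$ is a minimizer, with multiplier $1$. By Theorem \ref{thm:main} $(i)$, $A_1=1/(1+\theta)$. Hence every $w_\ell$ is a least action solution, whatever its mass.

$(ii)$ Let $f_0\in C_c^\infty(\R)$ be odd, nonzero, nonnegative on $(0,\infty)$, and zero on $[-1,1]$. Its primitive $F_0$ with $F_0(0)=0$ is bounded and nonnegative. Consider first the autonomous problem with $f=f_0$. By \cite[Theorem 1.1 and Remark 1.2]{JL}, for large $m$ it has a minimizer $v$ with multiplier $\mu>0$. This function is smooth and vanishes at infinity, and $J_\mu(v)>0$ by Lemma \ref{lem:ham}.

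We claim that $G_\mu(t_0)>0$ for some $t_0$. If $N\ge2$, the Pohozaev identity gives $\int G_\mu(v)\ge0$, while $G_\mu(v)<0$ where $0<|v|\le1$. If $N=1$, at a maximum point of $|v|$ we have $G_\mu(v)=0$ by \eqref{ham}, and $g_\mu(v)\ne0$ by uniqueness for the Cauchy problem. The claim follows in both cases. Consequently $J_\mu(u_0)<0$ for some $u_0\in C_c^\infty(\R^N)$ equal to $t_0$ on a large ball.

Choose $a_0\in C_c^\infty(\R^N,[0,1])$ equal to $1$ on $\operatorname{supp}u_0\cup\{|v|\ge1\}$. The functional
\[
u\mapsto\frac12\int_{\R^N}\big(|\nabla u|^2+\mu u^2\big)-\int_{\R^N}a_0F_0(u)
\]
is coercive and weakly lower semicontinuous on $H^1(\R^N)$, and it is negative at $u_0$. So it has a minimizer $w$ at a negative level. Since $-\Delta w+\mu w=a_0f_0(w)$ is bounded with compact support, $w$ is bounded and vanishes at infinity.

Take a cube whose interior contains $\operatorname{supp}a_0$ and $\{|w|\ge1\}$. Let $a$ be the periodic extension of $a_0$ from this cube. Then
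\[
aF_0(v)=F_0(v),\quad af_0(v)=f_0(v),\quad aF_0(w)=a_0F_0(w),\quad af_0(w)=a_0f_0(w).
\]
As $aF_0\le F_0$, the function $v$ is a minimizer of the periodic problem too, with multiplier $\mu$ and positive action. But $w$ solves the periodic equation with the same $\mu$ and has negative action. \qed

\end{document}
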